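\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathcal R}
\newcommand{\tri}{\vartriangleleft}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Approximate local $n$-connectedness]
{Elementary proofs of two theorems on approximate local $n$-connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of the two main theorems of Valov's paper on locally $n$-connected compacta. The first says that $LC^n$, $ALC^n$ and $WLC^n$ are equivalent for complete metric spaces. The second identifies the $ALC^n$ compacta with the limits of $\sigma$-complete inverse systems of metrizable $LC^n$ compacta whose bonding and limit projections are $UV^n$-maps. Our argument shows that such a limit is $ALC^n$ even when the projections are arbitrary.
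\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 0$. Neighborhoods are open, maps are continuous, and a compactum is a compact Hausdorff space. We write $P\prec O$ if $P\subset O$ and all maps $\mathbb S^k\to P$, $0\leq k\leq n$, are null-homotopic in $O$. Let $M$ be a closed subset of a space $Y$. Each of the following properties of $M$ asks that every neighborhood $U$ in $M$ of a point $x\in M$ contain a neighborhood $V$ of $x$ in $M$ of a certain kind:
\begin{itemize}
\item $LC^n$: $V\prec U$;
\item $WLC^n$: $V\prec O$ for every neighborhood $O$ of $U$ in $Y$;
\item $ALC^n$: for every neighborhood $O$ of $U$ in $Y$ there is a neighborhood $P$ of $V$ in $Y$ with $P\prec O$.
\end{itemize}
The last two, weak and approximate local $n$-connectedness, are due to Dranishnikov. In \cite{v} the sets $O$ and $P$ have to meet $M$ exactly in $U$ and $V$. This makes no difference, since the closed sets $M\setminus U$ and $M\setminus V$ can be removed from them. A compactum $M$ is $UV^n$ if the third condition holds for $U=V=M$, and a $UV^n$-map is a map of compacta with $UV^n$ fibers. As usual, $Y$ is a metrizable $ANR$ for metrizable $M$ and a compact $ANR$ for compact $M$, and its choice is immaterial.\footnote{Here is the standard argument. If $Y'$ is another such $ANR$, extend the identity of $M$ to maps $\varphi\colon N\to Y'$ and $\psi\colon N'\to N$, where $N\subset Y$ and $N'\subset Y'$ are neighborhoods of $M$. For small $N'$, the map $\varphi\psi$ is homotopic to the inclusion by a homotopy fixing $M$. Given a neighborhood $O'$ of $U$ in $Y'$, put $O=\varphi^{-1}(O')$. Then $V\prec O$ implies $V\prec O'$. Also $V\subset P\prec O$ implies $V\subset P'\prec O'$, where $P'$ is the open set of those points of $\psi^{-1}(P)$ whose tracks lie in $O'$.}

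Dranishnikov showed that a metrizable $WLC^n$ compactum is $LC^n$, and results of Gutev and Dugundji--Michael extend this to complete metric spaces; see \cite[Section 1]{v} for this history. Valov proved that all three properties agree for complete metric spaces \cite[Theorem 2.7]{v}, and used this to characterize the $ALC^n$ compacta by inverse systems \cite[Theorem 3.1]{v}. We reprove both results in full as Theorems \ref{metric} and \ref{spectral}.

The proof of the first theorem in \cite{v} relies on $n$-invertible resolutions, obtained from factorization theorems, and on extension theorems for maps and homotopies. It then makes the hypothesis uniform by the remetrization theorem of \cite{dm}, extends the new metric to the ambient space, and modifies it once more. Here all of this is replaced by Lemma \ref{push}, in which simplexes are filled with nearly minimal diameter. That device is familiar from proofs of the Kuratowski--Dugundji extension theorem (cf.\ \cite{du}). We keep Dranishnikov's scheme of repeated subdivision, also followed in \cite{v}. However, each simplex now carries its own open set, inside which all later corrections take place, so no uniformity is needed.

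For the second theorem, necessity is proved in \cite{v} by constructing admissible sets of coordinates. Sufficiency has a separate proof, which uses Shchepin's spectral theorem \cite{s} and a Vietoris-type theorem of Dugundji for homotopy groups. We adapt Valov's admissible sets so that they also record the \emph{failure} of $ALC^n$. One construction then gives both directions, and neither of these two theorems is used. This is a L\"owenheim--Skolem argument; see \cite{bhhs} for the use of such arguments in continuum theory. It shows that the $UV^n$ hypothesis is superfluous for sufficiency. A precedent for this fact is the theorem of Gordh and Marde\v{s}i\'c \cite{gm} that surjective $\sigma$-directed systems of locally connected continua have locally connected limits. Valov's characterization of $UV^n$ and cell-like compacta also follows (Corollary \ref{cell}).

\section{Complete metric spaces}

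By the Kuratowski embedding, a complete metric space is isometric to a closed subset of a Banach space. So, in this section $M$ is a non-empty closed subset of a Banach space $E$, which serves as the ambient $ANR$. Open balls in $E$ are denoted by $B(x,r)$. The condition $LC^{-1}$ is vacuous.

Let $K$ be a finite simplicial complex and $g\colon|K|\to E$ a map. We define a map $g^\sharp$ from a subcomplex of $K$ into $M$. On the simplexes that $g$ sends into $M$, put $g^\sharp=g$. For any other vertex $v$, choose $g^\sharp(v)\in M$ with
$$\|g^\sharp(v)-g(v)\|\leq 2\dist(g(v),M).$$
Treat the remaining simplexes $\sigma$ in order of increasing dimension. If $g^\sharp$ is defined on $\partial\sigma$ and has extensions $\sigma\to M$, choose one whose image has diameter at most twice the infimum of the diameters of all such images. (If the infimum is $0$, a constant extension will do.) Otherwise leave $g^\sharp$ undefined on the interior of $\sigma$.

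\begin{lem}\label{push}
Let $M$ be $LC^{n-1}$. Every neighborhood $V$ in $E$ of a point $x\in M$ contains a neighborhood $V'$ of $x$ in $E$ with the following property, for all $K$, $g$ and $g^\sharp$ as above: if $\sigma\in K$, $\dim\sigma\leq n$ and $g(\sigma)\subset V'$, then $g^\sharp$ is defined on $\sigma$ and $g^\sharp(\sigma)\subset V$.
\end{lem}

\begin{proof}
We use induction on $n$. Take $r>0$ with $B(x,5r)\subset V$. For $n=0$ the set $V'=B(x,r)$ works, because $\|g^\sharp(v)-x\|\leq 3\|g(v)-x\|$ for every vertex $v$.

For $n>0$, choose a neighborhood $G\subset B(x,r)$ of $x$ such that all maps $\mathbb S^{n-1}\to G\cap M$ are null-homotopic in $B(x,r)\cap M$. Let $V'\subset G$ be given by the inductive hypothesis for $G$. It remains to consider an $n$-simplex $\sigma$ with $g(\sigma)\subset V'$ and $g(\sigma)\not\subset M$. Since $g^\sharp$ maps $\partial\sigma$ into $G\cap M$, it has an extension $\sigma\to B(x,r)\cap M$. Hence $g^\sharp(\sigma)$ is defined, has diameter at most $4r$, and meets $B(x,r)$. So it lies in $V$.
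\end{proof}

Let $\Delta$ be an $(n+1)$-simplex and $W\subset E$ an open set. We say that a map $f\colon\partial\Delta\to W\cap M$ \emph{almost bounds in $W$} if it extends to a map $\Delta\to O$ for every neighborhood $O$ of $W\cap M$ in $E$. In particular, $f$ then extends to a map $\Delta\to W$. The next lemma cuts such a sphere into small spheres of the same kind.

\begin{lem}\label{cut}
Let $M$ be $LC^{n-1}$ and $WLC^n$, let $f\colon\partial\Delta\to W\cap M$ almost bound in $W$, and let $\epsilon>0$. Then there are an extension $h\colon\Delta\to W$ of $f$, a triangulation of $\Delta$, and an open set $W_\sigma\subset W$ for each of its $(n+1)$-simplexes $\sigma$, such that
\begin{equation}\label{small}
\diam W_\sigma\leq\epsilon,\qquad h(\sigma)\subset W_\sigma,\qquad h|\partial\sigma\ \text{almost bounds in}\ W_\sigma .
\end{equation}
\end{lem}

\begin{proof}
For each $x\in W\cap M$ take a neighborhood $W_x\subset W$ of $x$ in $E$ of diameter at most $\epsilon$. By $WLC^n$, there is a neighborhood $V_x\subset W_x$ of $x$ such that every map of the $n$-sphere into $V_x\cap M$ almost bounds in $W_x$. Let $V_x'$ be as in Lemma \ref{push}.

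The union of the sets $V_x'$ is a neighborhood of $W\cap M$, so $f$ extends to a map $g$ of $\Delta$ into this union. Triangulate $\Delta$ so finely that $g$ sends each $(n+1)$-simplex $\sigma$ into some $V'_{x(\sigma)}$, and put $W_\sigma=W_{x(\sigma)}$. Then $g^\sharp$ is defined on the $n$-skeleton, agrees with $f$ on $\partial\Delta$, and maps $\partial\sigma$ into $V_{x(\sigma)}\cap M$. Thus $g^\sharp|\partial\sigma$ almost bounds in $W_\sigma$, and we let $h|\sigma$ be any extension of it with values in $W_\sigma$.
\end{proof}

\begin{thm}\label{metric}
The following properties of a complete metric space $M$ are equivalent:
\begin{itemize}
\item[(i)] $LC^n$;
\item[(ii)] $ALC^n$;
\item[(iii)] $WLC^n$.
\end{itemize}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $V\prec U$ be open sets in $M$ and $O$ a neighborhood of $U$ in $E$. For each $y\in V$ choose an open ball $V_y\subset O$ about $y$ with $V_y\cap M\subset V$. Put $P=\bigcup_{y\in V}V_y'$, with $V_y'$ as in Lemma \ref{push}. Given $g\colon\mathbb S^k\to P$, $k\leq n$, triangulate $\mathbb S^k$ so that $g$ sends each simplex into some $V_y'$. Then $g$ and $g^\sharp$ both send this simplex into the convex set $V_y$. So $g$ is linearly homotopic in $O$ to the map $g^\sharp\colon\mathbb S^k\to V$, which is null-homotopic in $U$. Hence $V\subset P\prec O$.

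$(ii)\Rightarrow(iii)$ is immediate from the definitions.

$(iii)\Rightarrow(i)$. By induction on $n$ we may assume that $M$ is $LC^{n-1}$. If $W$ is a neighborhood in $E$ of $x\in M$, then all $n$-spheres in $M$ sufficiently close to $x$ almost bound in $W$. It therefore suffices to show that a map $f\colon\partial\Delta\to W\cap M$ which almost bounds in $W$ extends to a map $\Delta\to\overline W\cap M$.

For each $j\geq1$ we construct an extension $h_j\colon\Delta\to W$ of $f$, a division of $\Delta$ into finitely many $(n+1)$-simplexes $\sigma$ with disjoint interiors, and open sets $W_\sigma\subset W$, satisfying \eqref{small} with $h=h_j$ and $\epsilon=2^{-j}$. Lemma \ref{cut} gives $h_1$. Given $h_j$, apply the lemma to each $h_j|\partial\sigma$ and $W_\sigma$, with $\epsilon=2^{-j-1}$. The resulting maps $\sigma\to W_\sigma$ agree with $h_j$ on the boundaries, so they combine to a map $h_{j+1}$. The triangulations of adjacent simplexes need not match.

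Both $h_j$ and $h_{j+1}$ send $\sigma$ into $W_\sigma$, and $W_\sigma$ meets $M$. Hence, for all $z\in\Delta$,
$$\|h_{j+1}(z)-h_j(z)\|\leq 2^{-j}\quad\text{and}\quad\dist(h_j(z),M)\leq 2^{-j}.$$
So the maps $h_j$ converge uniformly to an extension $\Delta\to\overline W\cap M$ of $f$.
\end{proof}

\section{Inverse systems and $ALC^n$ compacta}

An inverse system $\{X_\alpha,p^\beta_\alpha,\Lambda\}$ over a directed set $\Lambda$ is \emph{$\sigma$-complete} if every chain $\alpha_1\leq\alpha_2\leq\dots$ has a supremum $\gamma\in\Lambda$ and the natural map $X_\gamma\to\varprojlim X_{\alpha_j}$ is a homeomorphism; see \cite{kp}. The limit projections are denoted by $p_\alpha$.

\begin{thm}\label{spectral}
The following conditions on a compactum $X$ are equivalent:
\begin{itemize}
\item[(i)] $X$ is $ALC^n$;
\item[(ii)] $X$ is the limit of a $\sigma$-complete system of metrizable $LC^n$ compacta whose bonding and limit projections are $UV^n$-maps;
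\item[(iii)] $X$ is the limit of a $\sigma$-complete system of metrizable $LC^n$ compacta.
\end{itemize}
\end{thm}

\begin{proof}
Consider any embedding $X\subset\I^B$, where $\I=[0,1]$. For $A\subset B$ and $Z\subset\I^B$, let $Z_A$ be the projection of $Z$ to $\I^A$. A \emph{box} is a subset of $\I^B$ obtained by restricting finitely many coordinates to relatively open intervals with rational ends. Let $\R_A$ consist of the finite unions of boxes that restrict only coordinates from $A$. This family is countable when $A$ is. Put $[U]=X\cap\overline U$. For $U,V\in\R_A$ we write $V\tri_A U$ if
\begin{quote}
for every $O\in\R_A$ with $[U]\subset O$ there is $P\in\R_A$ such that $[V]\subset P\prec O$.
\end{quote}

\smallskip
\textit{Claim $1$. The space $X_A$ is $ALC^n$ if and only if, for every $U\in\R_A$, the sets $V\in\R_A$ with $V\tri_A U$ cover $X\cap U$.}

\smallskip
Each $U\in\R_A$ equals $U_A\times\I^{B\setminus A}$, and the second factor is contractible. So, for members of $\R_A$, the relation $P\prec O$ is equivalent to $P_A\prec O_A$, and $[U]\subset O$ is equivalent to $X_A\cap\overline{U_A}\subset O_A$. We may therefore assume that $A=B$. Note that every neighborhood of a compact set in $\I^B$ contains a neighborhood of that set belonging to $\R_B$.

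Suppose $X$ is $ALC^n$ and $x\in X\cap U$. Let $V_0$ be the neighborhood of $x$ that the definition of $ALC^n$ provides for $X\cap U$. Any $V\in\R_B$ with $x\in V$ and $[V]\subset V_0$ satisfies $V\tri_B U$, since $[V]$ is compact. Conversely, given a neighborhood $U_0$ of $x$ in $X$, choose $U,V\in\R_B$ containing $x$ with $[U]\subset U_0$ and $V\tri_B U$. Since $[U]$ is compact, $V\cap U_0$ is as required in the definition of $ALC^n$. This proves Claim 1.

\smallskip
Call $A\subset B$ \emph{admissible} if the following hold:
\begin{itemize}
\item[(a)] if $V,O\in\R_A$ and some $P\in\R_B$ satisfies $[V]\subset P\prec O$, then some $P\in\R_A$ does;
\item[(b)] if $U,V\in\R_A$ and $V\tri_B U$ fails, then there is $O\in\R_A$ containing $[U]$ for which no $P\in\R_B$ satisfies $[V]\subset P\prec O$;
\item[(c)] if $U\in\R_A$ and the sets $V\in\R_B$ with $V\tri_B U$ cover $X\cap U$, then so do those of them that belong to $\R_A$.
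\end{itemize}
The set $B$ is admissible. By (a) and (b), for every admissible $A$,
\begin{equation}\label{abs}
V\tri_A U\iff V\tri_B U\qquad(U,V\in\R_A).
\end{equation}

\smallskip
\textit{Claim $2$. The family $\mathcal A$ of countable admissible sets is closed under unions of increasing sequences, and every countable $A_0\subset B$ lies in a member of $\mathcal A$.}

\smallskip
Each instance of (a)--(c) concerns at most two members of $\R_A$ and, once satisfied, stays satisfied when $A$ grows. This gives the first assertion. Each instance can be satisfied by adding countably many coordinates to $A$; for (c), this is because $X\cap U$ is $\sigma$-compact. So we can choose countable sets $A_0\subset A_1\subset\dots$ such that $A_{j+1}$ satisfies all instances concerning members of $\R_{A_j}$. Their union is admissible, which proves Claim 2.

\smallskip
$(i)\Rightarrow(ii)$. By Claim 2, the spaces $X_A$, $A\in\mathcal A$, with the coordinate projections form a $\sigma$-complete system of metrizable compacta and surjections, whose limit is $X$. By Claim 1, (c) and \eqref{abs}, each $X_A$ is $ALC^n$. So it is $LC^n$ by Theorem \ref{metric}.

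Let $A\in\mathcal A$ and let $C\supset A$ be admissible, possibly $C=B$. Every fiber of $X_C\to X_A$ has the form $F_C$, where $F=\{y\in X:y|A=x|A\}$ for some $x\in X$. Any neighborhood of $F_C$ in $\I^C$ contains a set $O_C$ with $F\subset O\in\R_C$. The compact sets $[U]$ with $x\in U\in\R_A$ are directed downwards and have intersection $F$, so $[U]\subset O$ for one of them. By Claim 1 there is $V\in\R_A$ with $x\in V\tri_A U$. Then $V\tri_C U$, by \eqref{abs} for $A$ and for $C$. Hence $F\subset[V]\subset P\prec O$ for some $P\in\R_C$. Thus $F_C\subset P_C\prec O_C$, and the fiber is $UV^n$.

$(ii)\Rightarrow(iii)$ is trivial.

$(iii)\Rightarrow(i)$. Let $\{X_\alpha,p^\beta_\alpha,\Lambda\}$ be the system. We assume, as is customary, that the maps $p_\alpha$ are onto; the remark after the proof removes this assumption. Embedding each $X_\alpha$ in $\I^{\mathbb N}$, we get $X\subset\prod_\alpha X_\alpha\subset\I^B$ with $B=\Lambda\times\mathbb N$.

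Fix $U\in\R_B$. By Claim 2, we can choose alternately sets $A_j\in\mathcal A$ and countable directed sets $\Lambda_j\subset\Lambda$ with
$$U\in\R_{A_1},\qquad A_j\subset\Lambda_j\times\mathbb N\subset A_{j+1}.$$
Then $D=\bigcup_j\Lambda_j$ is countable and directed, and $A=D\times\mathbb N=\bigcup_jA_j$ is admissible. Let $\gamma$ be the supremum of a chain cofinal in $D$. By $\sigma$-completeness, $X_\gamma$ is the limit of the subsystem indexed by $D$, and under this identification $X_A=p_\gamma(X)=X_\gamma$. So $X_A$ is $LC^n$, and hence $ALC^n$ by Theorem \ref{metric}. By Claim 1 and \eqref{abs}, the sets $V$ with $V\tri_B U$ cover $X\cap U$. As $U$ was arbitrary, Claim 1 shows that $X$ is $ALC^n$.
\end{proof}

\noindent\textit{Remark.} Only the surjectivity of $p_\gamma$ was used, and this can always be arranged. The compact sets $p^\beta_\alpha(X_\beta)$, $\beta\geq\alpha$, have intersection $p_\alpha(X)$. Since $X_\alpha$ has a countable base, countably many of them have the same intersection, and an upper bound $\alpha'$ of their indices satisfies $p^{\alpha'}_\alpha(X_{\alpha'})=p_\alpha(X)$. Take the sets $\Lambda_j$ closed under $\alpha\mapsto\alpha'$. Then $p^\gamma_\alpha(X_\gamma)=p_\alpha(X)$ for all $\alpha\in D$, so the compact set $p_\gamma(X)$ is dense in $X_\gamma$ and hence equal to it.

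\smallskip
The same construction gives \cite[Theorem 3.3]{v}. A compactum in a cube is \emph{cell-like} if it contracts in each of its neighborhoods.

\begin{cor}\label{cell}
The $UV^n$ compacta are exactly the limits of $\sigma$-complete systems of metrizable $UV^n$ compacta. The same holds with ``cell-like'' in place of ``$UV^n$''.
\end{cor}

\begin{proof}
The space $X_A$ is $UV^n$ precisely when $\I^B\tri_A\I^B$. So, by \eqref{abs}, for admissible $A$ the space $X_A$ is $UV^n$ if and only if $X$ is. For one direction, use the system $\{X_A:A\in\mathcal A\}$. For the other, use an admissible set $A$ with $X_A=X_\gamma$, as found above.

For cell-like compacta, let $P\prec O$ mean that $P$ is contractible in $O$. Neither \eqref{abs} nor Claim 2 depends on the meaning of $\prec$. By the Tietze theorem, a compact subset of a cube that contracts in an open set has a neighborhood that contracts in the same set. Hence $\I^B\tri_A\I^B$ now says that $X_A$ is cell-like, and we conclude as before.
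\end{proof}

\end{document}
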